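\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Cm}{\mathbb{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ga}{\mathcal{G}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\la}{\lambda}
\newcommand{\dual}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Camassa-Holm equations on Novikov algebras of arbitrary dimension]
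{Multicomponent Camassa-Holm equations on Novikov algebras of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The multicomponent Camassa-Holm systems which Strachan and Szablikowski associated to Novikov algebras are classified in all dimensions, up to extension by linear equations. Every system decouples into blocks, and every block consists of at most one irreducible core followed by a chain of linear equations. The core is a Hopf equation, a coupled Burgers system, or a system on one of the algebras $\A_k$. The Novikov algebras which carry a non-triangular system are determined. A Lax pair with values in a Frobenius algebra is constructed and is used to recover the systems CH$(n,1)$ of Holm and Ivanov. The conjecture that the dispersionless limit has zero Haantjes tensor is proved, for every Novikov algebra and every flow of the hierarchy.
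\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

The Camassa-Holm equation \cite{CH}
\[
v_t-v_{xxt}=3vv_x-2v_xv_{xx}-vv_{xxx}
\]
is, like the KdV equation, a bi-Hamiltonian Euler equation on the Virasoro algebra \cite{KM}. The Lie algebra of vector fields on the circle has multicomponent analogues, one for each Novikov algebra \cite{GD,BN}, and these have central extensions of orders one, two and three. Strachan and Szablikowski \cite{SS} attached a bi-Hamiltonian system of Camassa-Holm type to every Novikov algebra equipped with two such extensions.

They classified these systems by going through tables of Novikov algebras \cite{BM,BG}, completely in dimensions up to three and partly in dimension four. Almost all of the systems turned out to be triangular. The exceptions came from the algebras $\A_n$ with product $(a\cdot b)^i=a^ib^n$, for $n=2,3,4$. They conjectured that the dispersionless limit has zero Haantjes tensor for every Novikov algebra, and that for $\A_n$ its characteristic speeds are distinct. They also left open the relation with the multicomponent equations of Holm and Ivanov \cite{HI}.

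Later work has treated systems with values in a commutative Frobenius algebra \cite{SZ,Zu}, Darboux coordinates \cite{St}, further independent variables \cite{Sz}, and pencils of commutative Novikov algebras \cite{BMS}. Bolsinov, Konyaev and Matveev \cite{BKM} constructed from Nijenhuis operators a family containing the equations of \cite{HI} and the coupled KdV systems of \cite{AF}; Lax pairs for this family are given in \cite{KoM}. Arsie and Lorenzoni \cite{AL} showed that integrability forces the Haantjes tensor to vanish when the matrix of the system is $\mathfrak{gl}$-regular, which the matrices arising here need not be. As far as we know, none of this work determines which systems occur on a general Novikov algebra.

In this paper the classification is carried out in every dimension, without tables. The results are the following.
\begin{itemize}
\item Each system decouples into blocks. A block consists of at most one irreducible core, of one of three explicit types, followed by linear equations. A non-associative block is always triangular, and its core is a single Hopf equation (Theorem~\ref{main}).
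\item A Novikov algebra carries a non-triangular system exactly when it has a block $\R\oplus V$, where $\R$ is a local commutative algebra and $V$ is an $\R$-module with a free summand (Theorem~\ref{nontri}). These blocks are listed up to dimension nine.
\item When $\R$ is Frobenius, an explicit quadratic substitution leads to an $\R$-valued Schr\"odinger Lax pair (Theorem~\ref{lax}). Each system CH$(n,1)$ is locally equivalent to a system on $\A_n$ (Proposition~\ref{hi}).
\item The Haantjes conjecture is true (Theorem~\ref{haantjes}). The characteristic speeds for $\A_n$ are distinct for generic cocycles, though not for all, and we give the exact condition (Proposition~\ref{speeds}).
\end{itemize}

The use of the commuting right multiplications goes back to Zelmanov \cite{Z}. The division into irreducible systems and triangular extensions follows Svinolupov's treatment of KdV systems on Jordan algebras \cite{Sv}. The main new step is the trace argument in Proposition~\ref{key}.

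All algebras are complex and finite-dimensional. We keep the standing assumption of \cite{SS} that the form $g_0$ in the inertia operator is nondegenerate. Triangularity always refers to linear changes of the fields. Local algebras and their modules enter as parameters, and the coefficients of the linear equations are not enumerated.

\section{Novikov algebras}

A Novikov algebra $\A$ is defined by the identities
\[
(a\cdot b)\cdot y=(a\cdot y)\cdot b,\qquad
(a\cdot b)\cdot y-a\cdot(b\cdot y)=(b\cdot a)\cdot y-b\cdot(a\cdot y).
\]
With $L_ab=R_ba=a\cdot b$ and $[a,b]=a\cdot b-b\cdot a$, they read $[R_a,R_b]=0$ and $[L_a,L_b]=L_{[a,b]}$.

\subsection{Right multiplications}

Let $\R$ be the commutative unital algebra generated by the operators $R_a$, and let $\E$ be the algebra of all operators on $\A$ which commute with $\R$. Since $(Pa)\cdot b=R_bPa$,
\begin{equation}\label{LP}
L_{Pa}=PL_a,\qquad P\in\E.
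\end{equation}

\begin{lemma}\label{der}
The formula $\delta_a(r)=[L_a,r]$ defines a derivation of $\R$. For $r\in\R$ and $P\in\E$,
\begin{equation}\label{delta}
\delta_a(r)b=\delta_b(r)a,\qquad R_{ra}=rR_a+\delta_a(r),\qquad \delta_{Pa}(r)=P\delta_a(r).
\end{equation}
The algebra $\A$ is associative if and only if all $\delta_a$ vanish.
\end{lemma}

\begin{proof}
By definition $[L_b,r]a=(R_{ra}-rR_a)b$. The second Novikov identity says that $[L_a,R_y]b=[L_b,R_y]a$. Hence $[L_a,R_y]=R_{a\cdot y}-R_yR_a$ lies in $\R$, and $\delta_a$ is a derivation of $\R$. The first relation in \eqref{delta} holds for $r=R_y$ and extends to $\R$ by the Leibniz rule. Together with the formula for $[L_b,r]a$ it gives the second. The third follows from \eqref{LP}. Finally, $\delta_a(R_y)b=a\cdot(b\cdot y)-(a\cdot b)\cdot y$.
\end{proof}

A derivation of a commutative algebra annihilates idempotents. So the primitive idempotents $\epsilon_i$ of $\R$ commute with all $L_a$ and $R_a$, and $\A$ is the direct sum of the ideals $\epsilon_i\A$. We call these the \emph{blocks} of $\A$.

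If $\A$ is a block, then $\R=\Cm\oplus\m$ with $\m$ a nilpotent ideal. Define $\ell\in\A^*$ by $R_a-\ell(a)\in\m$. The block is \emph{transitive} if $\ell=0$. In characteristic zero derivations preserve the nilradical, so $\delta_a(\R)\subset\m$. Thus \eqref{delta} gives
\begin{equation}\label{char}
\ell(\m\A)=0,\qquad \ell(a\cdot b)=\ell(a)\ell(b).
\end{equation}

\subsection{Cocycles}

Cocycles of orders one, two and three are generated by bilinear forms $g$, $f$ and $h$ with the following properties \cite{BN,SS}. The forms $g$ and $h$ are symmetric and $f$ is skew-symmetric. Each satisfies the quasi-Frobenius condition, which for $g$ is $g(a\cdot b,y)=g(a,y\cdot b)$. In addition $h(a\cdot b,y)$ is totally symmetric and
\[
f(a\cdot b,y)+f(b\cdot y,a)+f(y\cdot a,b)=0.
\]
Different blocks are orthogonal for all such forms.

Fix two triples $(g_i,f_i,h_i)$, $i=0,1$, with $g:=g_0$ nondegenerate, and let $\dagger$ denote the adjoint with respect to $g$. Elements of $\R$ are self-adjoint, so $\E^\dagger=\E$. Write
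\[
g_1(a,b)=g(Ka,b),\qquad f_i(a,b)=g(F_ia,b),\qquad h_i(a,b)=g(H_ia,b).
\]
The quasi-Frobenius conditions say that $K,F_i,H_i\in\E$. Put
\[
a*b=L_a^\dagger b,\qquad N_a=L_a+L_a^\dagger .
\]
From $g(a*b,y)=g(R_ya,b)$ one obtains
\begin{equation}\label{star}
a*b=b*a,\qquad (Pa)*b=a*(P^\dagger b),\qquad P\in\E.
\end{equation}

\begin{lemma}\label{coc}
For $r\in\R$ we have $N_a\in\E$ and $N_{ra}=rN_a-\delta_a(r)$. For $F=F_i$ and $H=H_i$,
\begin{equation}\label{FH}
b*Fa=F[a,b],\qquad b*Ha=H(a\cdot b)=H(b\cdot a),
\end{equation}
and $F\delta_a(r)=H\delta_a(r)=0$.
\end{lemma}

\begin{proof}
Taking adjoints gives $[L_a^\dagger,r]=-\delta_a(r)$ and $L_{ra}^\dagger=L_a^\dagger r$, which proves the statements on $N_a$. The conditions on $f$ and $h$ give $f(a,b\cdot y)=f([a,b],y)$ and $h(a,b\cdot y)=h(a\cdot b,y)=h(b\cdot a,y)$. These are \eqref{FH}. By \eqref{delta},
\[
[a,rb]=r[a,b]+\delta_a(r)b,\qquad [ra,b]=r[a,b]-\delta_a(r)b .
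\]
The difference of these elements is $2\delta_a(r)b$. The operator $H$ annihilates both of them. The operator $F$ takes the same value on both, because $(rb)*Fa=b*F(ra)$.
\end{proof}

\subsection{Non-associative blocks}

\begin{proposition}\label{key}
Let $\A$ be a non-associative block. There is a linear function $\mu$ on $\E$ such that
\[
\ell(Pa)=\mu(P)\,\ell(a),\qquad P\in\E,\quad a\in\A,
\]
and $\mu(F_i)=\mu(H_i)=0$.
\end{proposition}

\begin{proof}
Let $D\subset\R$ be the span of all $\delta_a(r)$. It is nonzero and stable under each $\delta_a$. By the third relation in \eqref{delta} it is also stable under left multiplication by $\E$. For $d\in D$ and $P\in\E$, compute the right multiplication by $(Pd)a=d(Pa)$ in two ways using \eqref{delta}:
\[
Pd\,R_a+\delta_a(Pd)=d\,R_{Pa}+P\delta_a(d).
\]
Thus, as operators on $D$,
\[
[\delta_a,P]=R_{Pa}-PR_a .
\]
Now take traces on $D$. Each $R_b-\ell(b)$ is nilpotent and commutes with $P$, so
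\[
0=\ell(Pa)\dim D-\ell(a)\tr_DP .
\]
Put $\mu(P)=\tr_DP/\dim D$. By Lemma~\ref{coc}, $F_i$ and $H_i$ act on $D$ as zero.
\end{proof}

\subsection{Associative blocks}

Given a local commutative unital algebra $\R$ and an $\R$-module $V$, let
\[
\A(\R,V)=\R\oplus V,\qquad (r,y)\cdot(r',y')=(r'r,\,r'y).
\]
This is a non-transitive associative block whose algebra of right multiplications is $\R$. (Associative Novikov algebras are also known as Perm algebras, and this is a standard way of constructing them.) In particular $\A_n=\A(\Cm,\Cm^{n-1})$.

The algebra $\R$ is \emph{Frobenius} if $\R^*\cong\R$ as modules, that is, if $\tau(rr')$ is a nondegenerate form for some $\tau\in\R^*$.

\begin{proposition}\label{ass}
Let $\A$ be a non-transitive associative block.
\begin{enumerate}
\item The map $\rho:\A\to\R$, $a\mapsto R_a$, is $\R$-linear and onto. If $R_e=1$ and $V=\ker\rho$, then $\A=\R e\oplus V\cong\A(\R,V)$. Moreover $\A*\A\subset V^\perp\cong\R^*$.
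\item If $\R$ is Frobenius, then $g=\tau\circ G$ for a symmetric $\R$-bilinear form $G:\A\times\A\to\R$. There are $z,p_i\in\A$ and $\chi_i\in\R$ such that $V^\perp=\R z$ and
\begin{equation}\label{frob}
R_a=G(z,a),\quad a*b=G(a,b)z,\quad F_ia=R_ap_i-G(p_i,a)z,\quad H_ia=\chi_iR_az .
\end{equation}
Every choice of $p_i$ and $\chi_i$ defines cocycles.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The map $\rho$ is $\R$-linear by Lemma~\ref{der}, and its image contains a unit since $\ell\neq0$. This gives the decomposition. For $y\in V$ we have $g(a*b,y)=g(R_ya,b)=0$. Also $V^\perp\cong(\A/V)^*\cong\R^*$.

(2) Define $G$ by $\tau(rG(a,b))=g(ra,b)$. Then $G(Pa,b)=G(a,P^\dagger b)$ for $P\in\E$. Every $\R$-linear map $\pi:\A\to\R$ equals $G(y,\cdot)$, where $g(y,\cdot)=\tau\circ\pi$. Let $z$ correspond in this way to $\rho$. Since $G(rz,e)=r$, the submodule $\R z\subset V^\perp$ has dimension $\dim\R$, so it equals $V^\perp$. Next,
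\[
g(a*b,y)=\tau\bigl(R_yG(a,b)\bigr)=g\bigl(G(a,b)z,y\bigr).
\]
Setting $b=e$ in \eqref{FH} gives $-G(F_ie,a)z=F_ia-R_aF_ie$ and $G(H_ie,a)z=H_ia$. So \eqref{frob} holds with $p_i=F_ie$ and $\chi_i=G(H_ie,e)$.

Conversely, the operators in \eqref{frob} lie in $\E$, have the required symmetry and satisfy \eqref{FH}. These properties are equivalent to the cocycle conditions.
\end{proof}

\section{Multicomponent Camassa-Holm systems and their subsystems}

Identify $\A^*$ with $\A$ by means of $g$. The Poisson pair of \cite{SS} becomes
\begin{align*}
\Po_1\gamma&=(u\cdot\gamma)_x+\gamma_x*u+K\gamma_x+F_1\gamma_{xx}+H_1\gamma_{xxx},\\
\Po_0\gamma&=\Lambda\gamma_x,\qquad \Lambda=1+F_0\partial_x+H_0\partial_x^2 .
\end{align*}
A constant $c\in\A$ starts a bi-Hamiltonian chain. Its second flow \cite[Theorem~3.1]{SS} is the system to be classified:
\begin{equation}\label{S}
u_t=\Po_1(v\cdot c),\qquad u=\Lambda v .
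\end{equation}
It decouples into one system for each block. Inverting $\Lambda$ as a power series in $\partial_x$, we write it as $v_t=E[v]$. The part of $E[v]$ containing exactly one derivative is $A(v)v_x$, where
\begin{equation}\label{Av}
A(v)=R_{v\cdot c}+(K+N_v)R_c .
\end{equation}

A subspace $J\subset\A$ \emph{defines a subsystem}, on $\A/J$, if $E[v]$ modulo $J$ depends only on $v$ modulo $J$. In that case $A(v)J\subset J$ for all $v$. A system is \emph{triangular} if it has a complete flag of such subspaces, and \emph{irreducible} if the only ones are zero and the whole space.

Let $\Ga_0\subset\E$ be the algebra generated by $\R$ and the operators $N_a,K,F_i,H_i$. Let $\Ga$ be generated by $\Ga_0$ and the $L_a$. We call a subspace \emph{invariant} if it is stable under $\Ga$. An invariant subspace $J$ is an ideal for both products $\cdot$ and $*$, so it defines a subsystem. Its orthogonal complement $J^\perp$ is also invariant.

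For a non-transitive block, let $I$ be the largest invariant subspace of $\ker\ell$, so that
\[
I=\{a\in\A:\ \ell(\Ga a)=0\},\qquad k:=\dim\A/I\geqslant1 .
\]
The subsystem on $\A/I$ will be called the \emph{core}. Since $[L_a,\m]\subset\m$, the subspace $\m J$ is invariant whenever $J$ is. Hence $\m\A\subset I$ by \eqref{char}, and the product on $\A/I$ is $a\cdot b=\ell(b)a$.

\section{A classification in arbitrary dimension}

Three types of core will appear. In each of them $w=\ell(v)$.

\begin{itemize}
\item \underline{Hopf type.} Here $k=1$, and for some constants $\kappa,\kappa'$
\begin{equation}\label{I}
w_t=(\kappa w+\kappa')w_x .
\end{equation}

\item \underline{Burgers type.} The data on $\Cm^k$ are a covector $\ell$, an operator $K$ and vectors $p_0,p_1$, such that $\ker\ell$ contains no nonzero $K$-stable subspace. The system is
\begin{equation}\label{II}
u=v+w_xp_0,\qquad u_t=\bigl(wu+Kv+w_xp_1\bigr)_x .
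\end{equation}

\item \underline{Camassa-Holm type.} The data on $\Cm^k$ are a nondegenerate symmetric form $B$, a self-adjoint operator $K$, vectors $z,p_0,p_1$ and constants $\chi_0,\chi_1$, such that $B(z,K^jz)\neq0$ for some $j\geqslant0$. With $\ell=B(z,\cdot)$, the system is
\begin{equation}\label{III}
\begin{split}
u&=v+w_xp_0+\bigl(\chi_0w_{xx}-B(p_0,v_x)\bigr)z,\\
u_t&=\Bigl(wu+Kv+w_xp_1+\bigl(\tfrac12B(v,v)+\tfrac12\chi_0w_x^2+\chi_1w_{xx}-B(p_1,v_x)\bigr)z\Bigr)_x .
\end{split}
\end{equation}
\end{itemize}
Equation \eqref{III} is the system on $\A_k$ from \cite[Section~6]{SS}. For coupled Burgers systems compare \cite{Ma}.

The system \eqref{S} is linear in $c$, so after rescaling $t$ we may assume on a block that $\ell(c)$ is $0$ or $1$.

\begin{theorem}\label{main}
Let $\A$ be a block of dimension $n$, with arbitrary cocycles and $\det g_0\neq0$.

If $\ell(c)=0$, then in a suitable basis each $v^i_t$ depends only on $v^1,\dots,v^{i-1}$. If $\ell(c)=1$, the following statements hold.
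\begin{enumerate}
\item If $\A$ is not associative, the core is of Hopf type. If $\A$ is associative, the core is of Burgers or Camassa-Holm type, and the latter occurs only when $\R$ is Frobenius.
\item The core is irreducible.
\item The other $n-k$ fields satisfy a chain of inhomogeneous linear systems, each of size $1$ or $k$, with coefficients depending only on the preceding fields. If $\A$ is not associative, each of these is a scalar first-order equation
\begin{equation}\label{tail}
y_t=\bigl((\kappa_1w+\kappa_2)y\bigr)_x+(\text{terms in the preceding fields}),\qquad \kappa_1,\kappa_2\in\Cm .
\end{equation}
\item The system \eqref{S} is triangular if and only if $k=1$.
\end{enumerate}
Every system of Burgers or Camassa-Holm type occurs as a core.
\end{theorem}

\begin{proof}
Put $\gamma=R_cv$. Suppose first that $\ell(c)=0$, so that $R_c$ and $R_\gamma$ lie in $\m$. Add to $v$ a function $y$ with values in $\m^j\A$. Then $\gamma$ changes by an element of the invariant subspace $\m^{j+1}\A$. The only terms in the change of $u_t$ which do not involve this element are $(R_\gamma\Lambda y)_x$ and $\gamma_x*\Lambda y=v_x*R_c\Lambda y$, and they also lie in $\m^{j+1}\A$. So $v_t$ modulo $\m^{j+1}\A$ depends only on $v$ modulo $\m^j\A$. Any basis adapted to this filtration has the required property.

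From now on $\ell(c)=1$, so that $\gamma=v$ on the core.

\smallskip
(1) Let $\A$ be non-associative. By Proposition~\ref{key} and \eqref{char} the subspace $\ker\ell$ is invariant, so $k=1$. The product $*$ descends to the core, so $\ell(a*b)=\kappa_0\ell(a)\ell(b)$ for some constant $\kappa_0$. The operators $F_i$ and $H_i$ vanish on the core. Applying $\ell$ to \eqref{S} gives \eqref{I} with $\kappa=2+\kappa_0$ and $\kappa'=\mu(K)$.

Let $\A$ be associative, so that $\Ga\subset\E$, and take $e$ and $V$ from Proposition~\ref{ass}. There are two cases.

Suppose that $V^\perp\subset I$. Then $*$ vanishes on the core. Setting $b=e$ in \eqref{FH} shows that on the core $H_i=0$ and $F_ia=\ell(a)p_i$, with $p_i=F_ie$. This gives \eqref{II}. A $K$-stable subspace of the core inside $\ker\ell$ is then invariant, hence zero by the maximality of $I$.

Suppose that $V^\perp\not\subset I$. Then $\ell(PV^\perp)\neq0$ for some $P\in\Ga$. The image of the $\R$-linear map $\rho P:V^\perp\to\R$ contains a unit, so this map is onto, and by dimensions it is bijective. Therefore $\R^*\cong\R$, the formulae \eqref{frob} apply, and $z\notin I$.

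Let $B$ be $G$ reduced modulo $\m$. Its kernel is invariant and lies in $\ker\ell$, so it lies in $I$. Conversely, if $a\in I$ then $G(a,b)z=b*a\in I$ for all $b$, so $G(a,b)$ is not a unit. Hence $\ker B=I$, and $B$ is nondegenerate on the core. Substituting \eqref{frob} into \eqref{S} and using
\[
B(v_x,u)=\tfrac12\bigl(B(v,v)+\chi_0w_x^2\bigr)_x
\]
gives \eqref{III}. If all $B(z,K^jz)$ were zero, the vectors $K^jz$ would span a nonzero invariant subspace of the core inside $\ker\ell$, which is impossible.

\smallskip
(2) Only the associative case needs proof. On the core
\[
A(v)y=\ell(v)y+Ky+\ell(y)v+B(v,y)z,
\]
where the last term is absent for Burgers type. Let $Y\neq0$ be stable under all $A(v)$. Then $Y$ is $K$-stable, and it contains $\ell(y)v+B(v,y)z$ for all $y\in Y$ and all $v$.

For Burgers type $\ell(Y)\neq0$ by the condition on $K$, so $Y$ contains every $v$. For Camassa-Holm type, $\ell(Y)=0$ would give $z\in Y$ and then $B(z,K^jz)=0$ for all $j$. So $\ell(y)\neq0$ for some $y\in Y$. Taking $v=z$ gives $2\ell(y)z\in Y$, and again $Y$ contains every $v$. This proves (2), and shows that $\A/I$ is a simple $\Ga$-module.

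\smallskip
(3) Let $X=J'/J$ be a simple subquotient of the $\Ga$-module $\A$. Its dual $X^*=J^\perp/J'^\perp$ is another one, on which $P\in\Ga$ acts as the transpose of $P^\dagger|_X$. The submodule $\m X$ is proper, hence zero. So $R_a=\ell(a)$ on $X$, and by \eqref{LP}
\[
[L_a,L_b]=\ell(b)L_a-\ell(a)L_b\qquad\text{on }X .
\]
For $a\in I$ the operators $L_a$ therefore commute on $X$, and they are nilpotent because $[L_a,L_c]=L_a$. The sum of their images is thus a proper subspace of $X$. It is stable under $\Ga_0$ by \eqref{LP}, and under each $L_b$ by the relation above, so it is zero. Applying this also to $X^*$ gives
\begin{equation}\label{van}
L_a=L_a^\dagger=0\quad\text{on }X,\qquad a\in I .
\end{equation}

Choose a composition series of $\A$ through $I$, and consider a factor $X=J'/J$ with $J'\subset I$. Modulo $J$ write $v=v_0+y$, where $v_0$ is a fixed linear lift of $v$ modulo $J'$ and $y$ takes values in $X$. By \eqref{van} the terms of \eqref{S} which are quadratic in $y$ vanish modulo $J$. So $y$ satisfies a linear system. To find its size we distinguish three cases.

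(a) All $L_a$ and $L_a^\dagger$ vanish on $X$. Then \eqref{FH} with $b=c$ shows that $F_i$ and $H_i$ vanish on $X$. So $X$ is simple under the single operator $K$, and $\dim X=1$.

In the other two cases we may assume, after replacing $X$ by $X^*$, that some $L_a$ is nonzero on $X$.

(b) $\A$ is associative. For a suitable $y\in X$ the map $a\mapsto L_ay$ is, by \eqref{LP} and \eqref{van}, a nonzero homomorphism $\A/I\to X$ of simple $\Ga$-modules. So $\dim X=k$.

(c) $\A$ is not associative. Then $I=\ker\ell$, so on $X$ we have $L_a=\ell(a)L_c$ and $PL_c=L_{Pc}=\mu(P)L_c$ for $P\in\Ga_0$. Hence $L_cX$ is a nonzero submodule and equals $X$. It follows that each $P\in\Ga_0$ acts as the scalar $\mu(P)$. So $X$ is simple under $L_c$, and $\dim X=1$. Also $F_i$ and $H_i$ vanish on $X$, and therefore on $X^*$.

Thus, for non-associative $\A$, every factor is one-dimensional with $F_i=H_i=0$. If $L_c$, $L_c^\dagger$ and $K$ act on it by scalars $s$, $s'$ and $\kappa_2$, the terms of $\Po_1\gamma$ containing $y$ are
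\[
(wy+swy)_x+s'(wy_x+w_xy)+\kappa_2y_x .
\]
This is \eqref{tail} with $\kappa_1=1+s+s'$.

\smallskip
(4) If $k=1$, the composition series in (3) is a complete flag. Conversely, the members of a complete flag defining subsystems project to subspaces of the core which are stable under all $A(v)$. By the proof of (2) these have dimension $0$ or $k$. Consecutive dimensions differ by at most one, so $k=1$.

\smallskip
It remains to realise the cores. By Proposition~\ref{ass}, the system \eqref{III} is \eqref{S} on $\A_k$ with $g=B$, and $I=0$ by the argument in (2). Given Burgers data on a space $U$, take $\A_{2k}=U\oplus U^*$ with $g$ the duality pairing, the operator $K\oplus K^{\rm T}$, the vector $z=\ell\in U^*$, the same $p_i$, and $\chi_i=0$. Then $I=U^*$ and the core is \eqref{II}.
\end{proof}

\begin{remark}
The core is the only irreducible subsystem of a block with $\ell(c)=1$ which can be nonlinear. To see this, let $J_0$ define an irreducible subsystem, and note that a sum of subspaces defining subsystems again defines one. If $I\subset J_0$, then $J_0=I$ by (2). Otherwise the composition series has consecutive terms $J\subset J'\subset I$ with $J\subset J_0$ and $J'\not\subset J_0$. Then $J'+J_0=\A$, so the subsystem is a quotient of the linear system on $J'/J$ with $v_0=0$.
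\end{remark}

\section{Novikov algebras with non-triangular systems}

\begin{theorem}\label{nontri}
Let $\A$ be a Novikov algebra with a nondegenerate symmetric quasi-Frobenius form $g_0$. The system \eqref{S} is non-triangular for some choice of $c$ and of the other cocycles if and only if $\A$ has a block $\A(\R,V)$ in which $V$ has a direct summand isomorphic to $\R$.
\end{theorem}

\begin{proof}
By Theorem~\ref{main} and the proof of its part (4), the system is non-triangular exactly when some block has $\ell(c)\neq0$ and $k\geqslant2$. Such a block is associative, and $\ell P$ is not proportional to $\ell$ for some $P\in\Ga\subset\E$. Since $\ker\ell=\m e\oplus V$ and $\ell(P\m e)=0$, we have $\ell(PV)\neq0$. So $\rho P:V\to\R$ is onto, and it splits.

Conversely, suppose that $V$ has a free summand. Choose an $\R$-linear map $\pi$ from the block to $\R$ and $e'\in V$ with $\pi(e')=1$. Take $c=e$. As $\ell(e')=0$, it is enough to find a self-adjoint $K\in\E$ with $\ell(Ke')\neq0$.

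If $\R$ is not Frobenius, put $Pa=\pi(a)e$ and $K=P+P^\dagger$. The image of $P^\dagger$ is $(\ker\pi)^\perp\cong\R^*$, which $\rho$ cannot map onto $\R$. Hence $\ell P^\dagger=0$ and $\ell(Ke')=1$.

If $\R$ is Frobenius, then $\pi$ is represented by $G$, so $G(\cdot,e')$ is nonzero modulo $\m$. For generic $y$ we therefore have $\ell(y)\neq0$ and $G(y,e')\notin\m$. Put $Ka=G(y,a)y$.
\end{proof}

For a partition $n=d_1+d_2+\cdots$ with $d_1=d_2\geqslant d_3\geqslant\cdots$, let
\begin{equation}\label{part}
\R=\Cm[s]/(s^{d_1}),\qquad V=\bigoplus_{j\geqslant2}\Cm[s]/(s^{d_j}).
\end{equation}

\begin{corollary}
In dimension $n\leqslant9$ the blocks which carry a non-triangular system are the algebras $\A(\R,V)$ given by \eqref{part}, together with two more, for which $\R=\Cm[s_1,s_2]/(s_1^2,s_2^2)$ and $V=\R$ or $V=\R\oplus\Cm$. Their numbers are:
\[
\begin{array}{c|cccccccc}
n&2&3&4&5&6&7&8&9\\\hline
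\text{\rm number of blocks}&1&1&2&2&4&4&8&9
\end{array}
\]
\end{corollary}

\begin{proof}
The module $\A$ has $\R^2$ as a summand, so $\dim\R\leqslant4$. It is self-dual, so it also has $(\R^*)^2$ as a summand. If $\R$ were not Frobenius, then $\dim\R\geqslant3$, and the Krull-Schmidt theorem would give $n\geqslant4\dim\R\geqslant12$.

The local Frobenius algebras of dimension at most four are the truncated polynomial algebras and $\Cm[s_1,s_2]/(s_1^2,s_2^2)$. Modules over the former are sums of cyclic modules. For the latter the complement of $\R^2$ has dimension at most one. This gives the list. Each algebra on it is, as a module, a direct sum of Frobenius quotients of $\R$, so a form $g_0$ exists. They are pairwise non-isomorphic, since $\R$ and the module $\A$ are invariants of the Novikov algebra.
\end{proof}

For $n=2,3$ one recovers the algebras $(N4)=\A_2$ and $(C8)=\A_3$ of \cite{SS}. In dimension four there is exactly one block besides $\A_4$, and it does not appear in the tables of \cite{SS}.

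\begin{example}
Take the partition $5=2+2+1$, with fields $w=w_0+sw_1$, $\varrho=\varrho_0+s\varrho_1$ and $y$, where $s^2=0$. Let $G(v,v)=w^2+\varrho^2+sy^2$, $c=z=(1,0,0)$ and $\chi_0=-1$, with all other data zero. Then \eqref{S} is
\begin{gather*}
w_t-w_{xxt}=\bigl(\tfrac32w^2-ww_{xx}-\tfrac12w_x^2+\tfrac12\varrho^2+\tfrac12sy^2\bigr)_x,\\
\varrho_t=(w\varrho)_x,\qquad y_t=(w_0y)_x .
\end{gather*}
The core is the two-component Camassa-Holm system \cite{CLZ} for $(w_0,\varrho_0)$. It is followed by a linear equation for $y$ and then a linear system for $(w_1,\varrho_1)$. Omitting $y$ gives a system on the second four-dimensional block.
\end{example}

\section{Lax pairs}

Let $\A=\A(\R,V)$ with $\R$ Frobenius. By Theorem~\ref{main} this covers every block with a core of Camassa-Holm type. For $\la$ outside the spectrum of $K$ put
\begin{gather*}
\dual{a,b}=G\bigl((K-\la)^{-1}a,b\bigr),\qquad p=p_1-\la p_0,\qquad \chi=\chi_1-\la\chi_0,\\
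\nu=\dual{z,z},\qquad \sigma=\dual{z,p},\qquad \omega=R_c(R_v+\la).
\end{gather*}
Define the $\R$-valued quantities
\begin{align*}
Q&=\bigl(1+\dual{z,u}\bigr)^2-2\sigma\dual{z,u_x}-\nu\bigl(\dual{u,u}-2\dual{p,u_x}\bigr),\\
m&=\nu\bigl(\chi+\dual{p,p}\bigr)-\sigma^2 .
\end{align*}
The formula for $Q$ is modelled on the classical Sugawara construction. For the Lie algebra associated to $\A_2$, related Sturm-Liouville operators appear in \cite{MOR}.

\begin{theorem}\label{lax}
The system \eqref{S} implies
\begin{equation}\label{Qt}
Q_t=\omega Q_x+2\omega_xQ+2m\,\omega_{xxx}.
\end{equation}
When $m$ is invertible, this is the compatibility condition of the $\R$-valued Lax pair
\[
4m\,\psi_{xx}+Q\psi=0,\qquad \psi_t=\omega\psi_x-\tfrac12\omega_x\psi .
\]
\end{theorem}

\begin{proof}
Since $\Po_0c=0$ and $\Po_1c=\Po_0(v\cdot c)$, the system can be written as $u_t=(\Po_1-\la\Po_0)\gamma$ with $\gamma=v\cdot c+\la c$. Here $R_\gamma=\omega$, so \eqref{frob} gives
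\[
u_t=(\omega u)_x+(K-\la)\gamma_x+\omega_{xx}p+\theta z,\qquad
\theta=G(\gamma_x,u)-G(p,\gamma_{xx})+\chi\omega_{xxx}.
\]
Write $\alpha=1+\dual{z,u}$ and $\D y=\omega y_x+2\omega_xy$. Pairing with $z$, $u$ and $p$ gives
\begin{align*}
\alpha_t&=(\omega\alpha)_x+\sigma\omega_{xx}+\nu\theta,\\
\dual{u,u}_t&=\D\dual{u,u}+2G(u,\gamma_x)+2\omega_{xx}\dual{p,u}+2(\alpha-1)\theta,\\
\dual{p,u}_t&=(\omega\dual{p,u})_x+G(p,\gamma_x)+\dual{p,p}\omega_{xx}+\sigma\theta .
\end{align*}
Using $(\omega y)_{xx}=\D y_x+\omega_{xx}y$, we deduce
\begin{align*}
(\partial_t-\D)\bigl(\alpha^2-2\sigma\alpha_x\bigr)&=2\nu(\alpha\theta-\sigma\theta_x)-2\sigma^2\omega_{xxx},\\
(\partial_t-\D)\bigl(\dual{u,u}-2\dual{p,u_x}\bigr)&=2(\alpha\theta-\sigma\theta_x)-2\bigl(\chi+\dual{p,p}\bigr)\omega_{xxx}.
\end{align*}
Subtracting $\nu$ times the second line from the first gives \eqref{Qt}. Finally, $\psi_{xx}=W\psi$ is compatible with the stated evolution of $\psi$ exactly when $W_t=\D W-\frac12\omega_{xxx}$. Take $W=-Q/(4m)$.
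\end{proof}

For $\R=\Cm$ this leads to the equations
\begin{equation}\label{af}
q_t=(\la+w)q_x+2w_xq+2M(\la)w_{xxx},\qquad q=\la^n+q_1\la^{n-1}+\dots+q_n,
\end{equation}
where $M=M_0\la^n+\cdots$ is a constant polynomial of degree at most $n$. The coefficient of $\la^n$ says that $q_1+2w+2M_0w_{xx}$ does not depend on $x$. These are the known systems associated to energy-dependent Schr\"odinger operators \cite{AF,HI,BKM,KoM}. The choice $M=-\la^n$ is CH$(n,1)$, after inverting $\la$ and rescaling the variables.

\begin{proposition}\label{hi}
Let $\A=\A_n$, $\ell(c)=1$ and $\Delta=\det(\la-K)$. Then $q=\Delta Q$ satisfies \eqref{af} with $M=\Delta m$.

If $p_0=p_1=0$ and $z$ is a cyclic vector for $K$, the quadratic map $u\mapsto q$ is invertible near $u=0$. It identifies \eqref{S} with the system \eqref{af} subject to
\begin{equation}\label{con}
q_1+2w+2M_0w_{xx}=-\tr K .
\end{equation}
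Every polynomial $M$ of degree at most $n$ arises in this way.
\end{proposition}

\begin{proof}
The functions $Q$ and $m$ are combinations of $1$, the entries of $(K-\la)^{-1}$ and its $2\times2$ minors, with coefficients polynomial in $\la$. By Jacobi's identity for minors of an inverse, $\Delta Q$ and $\Delta m$ are polynomials. Their degrees are as stated, since $Q=1+O(\la^{-1})$ and $m=O(1)$ at infinity. So \eqref{af} follows from \eqref{Qt}.

Let $p=0$. The differential of $q$ at $u=0$ is $u\mapsto2\Delta\dual{z,u}$, which is injective when $z$ is cyclic. Expanding at infinity gives $q_1=-\tr K-2\ell(u)$ and $M_0=\chi_0\ell(z)$, so $u=\Lambda v$ implies \eqref{con}.

Conversely, given a solution of \eqref{af} and \eqref{con} near $q=\Delta$, recover $u$ from $q$ and put $v=u-\chi_0w_{xx}z$. Then $\ell(v)=w$ and $u=\Lambda v$. The calculation in Theorem~\ref{lax} shows that the differential of $q$ annihilates $u_t-\Po_1v$, so \eqref{S} holds.

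Finally, write a given $M$ as $-\varphi\chi$, where $\varphi\neq0$, $\deg\varphi<n$ and $\deg\chi\leqslant1$. Choose any monic $\Delta$ of degree $n$ prime to $\varphi$. On the vector space $\Cm[s]/(\Delta)$ let $K$ be multiplication by $s$, let $z=1$, and put
\[
g(a,b)=\sum_{\Delta(s)=0}\Res\frac{a(s)b(s)\varphi(s)}{\Delta(s)}\,ds,\qquad a\cdot b=g(z,b)\,a .
\]
Then $g$ is nondegenerate, the algebra is $\A_n$, the vector $z$ is cyclic, and $\nu=-\varphi(\la)/\Delta(\la)$. Hence $\Delta m=M$.
\end{proof}

\section{Equations of hydrodynamic type}

Let $\A$ again be an arbitrary Novikov algebra and let $c$ be arbitrary. In the dispersionless limit $u=v$. The flows of the hierarchy are $v_{t_j}=(\gamma_j)_x=A_j(v)v_x$, where $\gamma_0=c$ and $(\gamma_{j+1})_x=\Po_1\gamma_j$. Therefore
\begin{equation}\label{rec}
A_0=0,\qquad A_{j+1}=R_{\gamma_j}+NA_j,\qquad N:=K+N_v .
\end{equation}
In particular $A_2$ is the matrix \eqref{Av}.

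If an operator field $P$ has Nijenhuis tensor $T$, its Haantjes tensor is
\begin{equation}\label{H}
T(PX,PY)-PT(X,PY)-PT(PX,Y)+P^2T(X,Y).
\end{equation}
The case $P=A_2$ of the next theorem is the conjecture in \cite[Section~7]{SS}.

\begin{theorem}\label{haantjes}
Let $\mathcal C$ be the algebra of operator fields on $\A$ generated by scalar functions, by $\R$ and by $N$. Every element of $\mathcal C$ has zero Haantjes tensor. In particular, this holds for all the matrices $A_j$.
\end{theorem}

\begin{proof}
The algebra $\mathcal C$ is commutative by Lemma~\ref{coc}, and it contains the $A_j$ by \eqref{rec}. For $P,P'\in\mathcal C$ consider Nijenhuis' concomitant \cite{N}
\[
\{P,P'\}(X,Y)=(\partial_{PX}P')Y-(\partial_{P'Y}P)X-P(\partial_XP')Y+P'(\partial_YP)X .
\]
Then $\{P,P\}$ is the Nijenhuis tensor of $P$. The definition and the product rule give
\begin{equation}\label{leib}
\begin{split}
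\{P',P\}(Y,X)&=-\{P,P'\}(X,Y),\\
\{P_1P_2,P'\}(X,Y)&=P_1\{P_2,P'\}(X,Y)+\{P_1,P'\}(P_2X,Y).
\end{split}
\end{equation}

Let $\mathcal T$ be the space of tensors $T(X,Y)=\alpha(X)Y+\beta(Y)X$, where $\alpha$ and $\beta$ are $\mathcal C$-valued one-forms. It is closed under exchanging the arguments. It is also closed under applying an element of $\mathcal C$ to either argument or to the value. For $P\in\mathcal C$ and $T=\alpha(X)Y$, the expression \eqref{H} equals
\[
\alpha(PX)PY-P\alpha(X)PY-P\alpha(PX)Y+P^2\alpha(X)Y=0,
\]
and the same holds for $T=\beta(Y)X$. So it is enough to show that $\{\mathcal C,\mathcal C\}\subset\mathcal T$. By \eqref{leib} this need only be checked on generators.

For a scalar function $\phi$ we have $\{\phi,P\}(X,Y)=\bigl((\partial_Y\phi)P-\partial_{PY}\phi\bigr)X$. For $r,r'\in\R$ we have $\{r,r'\}=0$. Since $\partial_XN=N_X$, Lemma~\ref{coc} gives
\[
\{N,r\}(X,Y)=(rN_Y-N_{rY})X=\delta_Y(r)X .
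\]
Finally,
\[
\{N,N\}(X,Y)=(NX)\cdot Y-(NY)\cdot X-N[X,Y]+(NX)*Y-(NY)*X,
\]
where $[X,Y]=X\cdot Y-Y\cdot X$. This is zero by \eqref{LP} and \eqref{star}, because at each point $N$ is a self-adjoint element of $\E$.
\end{proof}

\begin{remark}
The identity $\{N,N\}=0$ is a known property of compatible brackets of hydrodynamic type \cite{Fe}. For $\R=\Cm$ the theorem also follows from it by Bogoyavlenskij's result on polynomials in a single operator \cite{Bo}. The general case needs more, because $\{N,\R\}$ is nonzero whenever $\A$ is not associative.
\end{remark}

We turn to the characteristic speeds. The matrix $A(v)$ commutes with $\R$. If it has distinct eigenvalues at some point, then $\R$ has no nonzero nilpotent elements, so every block either is some $\A_n$ or has zero product. For $\A_n$ the answer is as follows.\footnote{We use the dispersionless limit of the system in \cite[Section~6]{SS}. The formula displayed for this limit in Section~7 of the arXiv version of \cite{SS} lacks the term corresponding to $\frac12B(v,v)z$ in \eqref{III}.}

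\begin{proposition}\label{speeds}
Let $\A=\A_n$ with $n\geqslant2$ and $\ell(c)=1$. Let $\Gamma(\la)$ be the matrix of $g_1-\la g_0$ restricted to $\ker\ell$, and $\adj\Gamma$ its adjugate. The characteristic speeds are distinct at a generic point if and only if $\det\Gamma\not\equiv0$ and the greatest common divisor of the entries of $\adj\Gamma$ has no multiple root.
\end{proposition}

\begin{proof}
Here $A(v)=\ell(v)+N$ and $Ny=Ky+\ell(y)v+g(v,y)z$.

Suppose that $\det\Gamma\equiv0$. By Cramer's rule $\ell((K-\la)^{-1}z)\equiv0$. The span $Z$ of the vectors $K^jz$ is then isotropic and stable under the self-adjoint operator $N$. Each eigenvalue of $N$ on $Z$ occurs again on $\A/Z^\perp\cong Z^*$, so the speeds are not distinct.

Now let $\det\Gamma\not\equiv0$. Take a basis of $\ker\ell$ followed by $c$, and let $(\xi,\eta)\in\Cm^{n-1}\times\Cm$ be the components of the covector $g(v,\cdot)$. The form $g((N-\la)\,\cdot,\cdot)$ has determinant
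\[
\Phi(\la)=(2\eta+b)\det\Gamma-(\xi+a)^{\rm T}\adj\Gamma\,(\xi+a),
\]
where $(a(\la),b(\la))$ is the last column of $g_1-\la g_0$. If $(\la-\la_0)^2$ divides $\adj\Gamma$, then it divides $\det\Gamma$ and hence $\Phi$.

Suppose that there is no such factor, and let $\la_0$ be a root of $\det\Gamma$. If $\adj\Gamma(\la_0)\neq0$, then $\Phi(\la_0)\neq0$ for generic $\xi$. Otherwise $(\det\Gamma)'=\tr(\Gamma'\adj\Gamma)$ vanishes at $\la_0$, while $(\adj\Gamma)'(\la_0)\neq0$. In that case $\Phi'(\la_0)\neq0$ for generic $\xi$. Neither conclusion depends on $\eta$.

Fix such a $\xi$. The remaining roots of $\Phi$ are the points where a fixed rational function of $\la$ takes the value $2\eta$. They are simple for all but finitely many $\eta$.
\end{proof}

The condition holds whenever $\det\Gamma$ is nonzero and has simple roots. So the speeds are distinct for generic $g_0$ and $g_1$ in every dimension, in agreement with \cite{SS}. They are not distinct for all cocycles: if $g_1=0$, then $\la^{n-2}$ divides $\adj\Gamma$, and the condition fails for every $n\geqslant4$.

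\end{document}
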